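\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,enumerate,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\uRep}{\textsc{$u$-Rep}\xspace}
\newcommand{\BoundRep}{\textsc{BoundRep}\xspace}
\newcommand{\IntBoundRep}{\textsc{IntBoundRep}\xspace}
\newcommand{\MinUIG}{\textsc{MinUIG}\xspace}
\newcommand{\MinUCA}{\textsc{MinUCA}\xspace}
\newcommand{\MinP}{\textsc{MinP}\xspace}
\newcommand{\MinC}{\textsc{MinC}\xspace}

\title{Bounded and minimal representations of unit interval and unit circular-arc graphs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

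\begin{document}
\maketitle

\begin{abstract}
Given a proper circular-arc model with $n$ arcs, the bounded representation problem asks for an equivalent unit model with prescribed circumference, arc length, and bounds on the beginning points. The minimal representation problem asks for an equivalent unit model whose circumference and arc length are both least. The algorithms designed for these problems take $O(n^2)$ and $O(n^3)$ time, respectively. We solve both in deterministic $O(n)$ time on a word RAM. The same bound follows for minimal unit interval models, where it was claimed in 1994 with a proof later found to be wrong, and for the least powers of paths and cycles that contain a given model. One of our tools is a nearly linear algorithm that detects negative cycles in a union of Monge matrices.

\smallskip\noindent{\bf Keywords:} unit circular-arc graphs, unit interval graphs, minimal model, bounded representation, synthetic graph, Monge matrices.
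\end{abstract}

\section{Introduction}

This article is about drawing a family of arcs with equal lengths under numerical constraints. A \emph{proper circular-arc (PCA) model} $\M$ consists of $n$ arcs of a circle, none contained in another and no two covering the circle. It is a \emph{unit circular-arc (UCA)} model when the arcs have a common length, and a \emph{unit interval (UIG)} model when, in addition, they all avoid a distinguished point $0$. Two models are \emph{equivalent} when their extremes come in the same order.

Finding some UCA model equivalent to $\M$ is well understood. Lin and Szwarcfiter~\cite{LS} do it in linear time through circulations, and Soulignac~\cite{S} gives a linear time algorithm that also certifies negative answers. The constrained versions have been harder.

In the \emph{bounded} problems, the circumference, the arc length, and a range for each beginning point are prescribed. Klav\'ik et al.~\cite{Kl} solved the UIG case in roughly quadratic time and asked for a faster algorithm. Soulignac~\cite{S} obtained $O(n^2)$ time for all UCA models.

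In the \emph{minimal} problems, the extremes must keep a given distance and the model must be as small as possible. Pirlot~\cite{P} proved that minimal UIG models exist, and Mitas~\cite{M} published a linear time algorithm to find them. Soulignac~\cite{S} found a counterexample to her algorithm and repaired it at the price of $O(n^2)$ time. He also proved that minimal UCA models exist, and computed minimal integer ones in $O(n^4\log n)$ time. Soulignac and Terlisky~\cite{ST} then showed that the minimal circumference and length are integers, and lowered the cost to $O(n^3)$ time and $O(n^2)$ space. The least power of a path containing a UIG model can be found in $O(n^2)$ time~\cite{Co,S}.

All these are longest path problems on the \emph{synthetic graph} of $\M$, which is toroidal. General methods for embedded graphs, such as those in~\cite{CEN}, can therefore be used to reach $n\log^{O(1)}n$ time. They do not give linear time. Even for planar digraphs, the best bound we know for shortest paths with negative weights is $O(n\log n)$~\cite{Ka,TD}, and the minimal problems require a search over two parameters on top of that.

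\subsection{Contributions and outline}

We obtain the optimal bound for all these problems, which are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
\uRep, \BoundRep, \IntBoundRep, \MinUCA, \MinUIG, \MinC, and \MinP can be solved deterministically in $O(n)$ time and space. For the first three problems, a negative certificate is produced when there is no solution.
\end{theorem}

The plan is to shrink the synthetic graph by a large power of $\log n$, so that polylogarithmic overheads become affordable. In Section~\ref{sec:cut} we cut the graph into small pieces, following the orbits of a rotation of the circle. In Section~\ref{sec:local} we compute the distances between the boundary vertices of every piece. These distances form $\Theta(n)$ edges in the worst case, so in Section~\ref{sec:monge} we show how to solve the resulting instance while reading only a few of them. Sections~\ref{sec:region} and~\ref{sec:problems} complete the proof, and Section~\ref{sec:remarks} has some closing remarks.

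\subsection{The model of computation}

As in~\cite{S}, the input takes $\Theta(n)$ words of $\Theta(\log n)$ bits. We work on a RAM with words of this size and the usual arithmetic, and we use lookup tables. Every number in the input is assumed to be a quotient of two integers of $O(\log n)$ bits. The denominators may all be different. We also assume that $n$ exceeds a suitable constant.

\section{Preliminaries}
\label{sec:pre}

We follow the conventions of~\cite{S}. The arcs of $\M$ are $A_i=(s_i,t_i)$, for $1\le i\le n$, numbered clockwise from $0$ by their beginning points, and their $2n$ extremes are distinct. For $d>0$ and $d_s\ge0$, a \emph{$(c,\ell,d,d_s)$-CA model} has circumference $c$ and arcs of length $\ell$, with its extremes at distance at least $d$ and its beginning points at distance at least $d+d_s$. Each problem below asks for such a model equivalent to $\M$.
\begin{itemize}
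\item In \uRep we are given $c,\ell,d,d_s$ and nonnegative bounds, and we require $d_\ell(A_i)\le s_i\le c-d_r(A_i)$. In \BoundRep the algorithm may choose $d>0$. \IntBoundRep is \BoundRep with integer input and output.
\item In \MinUCA we are given $d,d_s$, and both $c$ and $\ell$ must be least. In \MinUIG the models are UIG, and $\ell$ and all the $s_i$ must be least.
\item The $k$-th power of the $m$-cycle has a model with $c=2m$, $\ell=2k+1$, and beginning points $0,2,\ldots,2m-2$. \MinC asks for a submodel of it, with $k$ and $m$ both least. \MinP is the same problem for powers of paths and UIG models.
\end{itemize}

The \emph{synthetic graph} $\Syn$~\cite{P,S} has the arcs as vertices. It has a \emph{step} $A_i\to A_{i+1}$ of weight $d+d_s$ for each $i$ modulo $n$, a \emph{nose} $A_i\to A_j$ of weight $d+\ell$ when $s_j$ immediately follows $t_i$, and a \emph{hollow} $A_i\to A_j$ of weight $d-\ell$ when $t_j$ immediately follows $s_i$. To account for the passage through $0$, we subtract $c$ from the steps and noses with $j\le i$, and we add $c$ to the hollows with $j>i$. The digraph $\B$ has one more vertex $A_0$, with edges $A_0\to A_i$ of weight $d_\ell(A_i)$ and $A_i\to A_0$ of weight $d_r(A_i)-c$.

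A \emph{potential} of a weighted digraph is a function $x$ with $x(v)\ge x(u)+w$ for each edge $u\to v$ of weight $w$. One exists if and only if no cycle is positive. For fixed $d,d_s$, let $F$ be the convex set of those $(c,\ell)$ for which $\Syn$ has a potential. We use the following known results.
\begin{enumerate}[(F1)]
\item Up to rotation, the potentials of $\Syn$ are the beginning points of the $(c,\ell,d,d_s)$-CA models equivalent to $\M$. \uRep is solvable if and only if $\B$ has no positive cycle, and then the longest path weights from $A_0$ are the beginning points of a solution. Also, $\Syn$ is toroidal~\cite{S}.
\item In $O(n)$ time one can find either an integer UCA model equivalent to $\M$ with $c=n^{O(1)}$, or a certificate that no equivalent UCA model exists~\cite{S}.
\item If $F\ne\emptyset$, then $F$ has a coordinatewise least point. Every UIG model is equivalent to a solution of \MinUIG~\cite{P,S}.
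\item Given a digraph with $m$ edges and $L$-bit integer costs, a deterministic algorithm finds a negative cycle or the distances from a source in $m(L+\log m)^{O(1)}$ time~\cite{HJS,Li}.
\item Single-source shortest paths with nonnegative costs take linear time on digraphs whose underlying graphs belong to a fixed proper minor-closed class~\cite{HKRS,TM}.
\item A linear function can be minimized over a rational polygon given by a separation oracle. The time, the number of queries, and their length are polynomial in the length of the objective and the maximum length of a defining inequality~\cite{GLS}.
\end{enumerate}
By (F2), we assume from now on that $\M$ is equivalent to a UCA model.

We write $D(a,b)$ for the maximum weight of a walk from $a$ to $b$ in the digraph under discussion, with $D(a,b)=-\infty$ if there is none. A matrix $D$ over $\mathbb R\cup\{-\infty\}$ is \emph{supermodular} (that is, $-D$ is Monge) when
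\begin{equation}\label{eq:super}
D(a,b)+D(a',b')\ge D(a,b')+D(a',b)
\end{equation}
for all rows $a<a'$ and columns $b<b'$. The next two facts are standard.

\begin{observation}\label{obs:cross}
(i) If an acyclic digraph is drawn in a disk without crossings, and $a,a',b',b$ lie on the boundary in this cyclic order, then \eqref{eq:super} holds. (ii) The $(\max,+)$ product of two supermodular matrices is supermodular.
\end{observation}

\begin{proof}
For (i), a path from $a$ to $b'$ meets every path from $a'$ to $b$, and we exchange their tails. For (ii), let the middle indices $j$ and $j'$ attain the entries $(a,b')$ and $(a',b)$. Apply \eqref{eq:super} to the first factor if $j>j'$, and to the second if $j<j'$.
\end{proof}

\section{Cutting the synthetic graph}
\label{sec:cut}

We take one UCA model as a system of coordinates. It serves only to decide where to cut, so the decomposition does not depend on $c,\ell,d,d_s$.

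\subsection{The reference model}

We use the circulations of Lin and Szwarcfiter~\cite{LS}. Let $\Gamma$ have vertices $1,\ldots,n$ and one edge for each of the $2n$ segments between consecutive extremes. The edge is $i\to j$ when the segment lies in $(s_i,s_{i+1})$ and in $(t_j,t_{j+1})$. All the arcs have equal length exactly when $(s_i,s_{i+1})$ and $(t_i,t_{i+1})$ have equal length for every $i$. Thus the UCA models equivalent to $\M$ correspond to the positive circulations $f$ of $\Gamma$. The circumference $c(f)$ is the sum of $f$, and the length $\ell(f)$ is its sum over the segments of $A_1$. Consecutive segments share a vertex and a positive circulation exists, so $\Gamma$ is strongly connected.

\begin{lemma}\label{lem:reference}
In $O(n)$ time we can find a UCA model equivalent to $\M$ with circumference $1$, whose extremes are multiples of $1/T$ for an integer $T=n^{O(1)}$, and whose arc length $\alpha$ has reduced denominator $N$ with $2n<N\le4n$.
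\end{lemma}

\begin{proof}
Let $f$ be the circulation given by (F2), and regard closed walks as circulations. Take a cycle $W_1$ of $\Gamma$, and weigh the edges so that each closed walk $W$ weighs $c(W_1)\ell(W)-\ell(W_1)c(W)$. Some cycle has nonzero weight, because slightly lengthening all the arcs of a model changes $\ell/c$. Fix an out-tree and an in-tree spanning $\Gamma$ with a common root. For each edge, consider the closed walk that reaches it in the first tree and returns in the second. If all these walks weighed $0$, the weight of $u\to v$ would be the out-tree distance of $v$ minus that of $u$, and every cycle would weigh $0$. So we find in $O(n)$ time a closed walk $W_2$ of nonzero weight with $c(W_2)\le2n$.

The ratios $\ell(W_i)/c(W_i)$ are distinct terms of the Farey sequence of order $2n$. Let $\alpha$ be the mediant of the first ratio and its Farey neighbor on the side of the second. Then $\alpha$ lies strictly between the ratios, and $2n<N\le4n$. Hence $(N,\alpha N)$ is a positive combination of the two vectors $(c(W_i),\ell(W_i))$. By Cramer's rule, for some $k=n^{O(1)}$ the vector $k(N,\alpha N)-(c(f),\ell(f))$ is a combination of them with coefficients $\lambda_1,\lambda_2\ge0$ of $O(\log n)$ bits. Scale $f+\lambda_1W_1+\lambda_2W_2$ to circumference $1$.
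\end{proof}

\subsection{Towers and boxes}

Let $Q=\lceil\log^Cn\rceil$, where the constant $C$ is chosen in Section~\ref{sec:region}. Let $p/q$ and $p'/h$ be the consecutive convergents of $\alpha$ with $q\le Q<h$; note that $h\le4n$. For a point $z$, let $I$ be the interval between $z$ and $z+q\alpha-p$, and let $I'$ be the interval between $z$ and $z+h\alpha-p'$. They lie on opposite sides of $z$, and $|I'|\le|I|\le1/h$. By the two-length case of the three-distance theorem (see~\cite{Sl}), the \emph{floors}
\[
I+k\alpha\quad(0\le k<h)\qquad\text{and}\qquad I'+k\alpha\quad(0\le k<q)
\]
cover the circle and have disjoint interiors. They form the \emph{tall} and the \emph{short tower}; we omit the latter if $I'$ is a point. We add $I+h\alpha$ and $I'+q\alpha$ as extra top floors. Both lie inside $I\cup I'$. The \emph{offset} of a point of a floor is its distance from the left end of that floor.

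Call the odd multiples of $1/(2T)$ \emph{generic}. Among $\lfloor Q/2\rfloor$ consecutive translates of $I\cup I'$, one contains $O(n/Q)$ beginning points. We choose a generic $z$ for which $I\cup I'$ has this property. A \emph{slab} is a run of consecutive floors of a tower. Its first and last floors are \emph{outer} and the others are \emph{inner}. When a slab is cut at a floor, both parts keep that floor. We cut in three rounds.

\begin{enumerate}
\item Cut the tall tower at the floors of the residue class modulo $Q^3$ that holds the fewest beginning points. This gives $O(n/Q^3)$ slabs. A slab is \emph{narrow} if it has at most $Q^4$ beginning points, with at most $Q$ in each outer floor. The chosen class has $O(n/Q^3)$ beginning points, so only $O(n/Q^4)$ slabs are not narrow.
\item Cut each slab that is not narrow in the same way, now modulo $Q$. Together with the short tower, this gives $O(n/Q^2)$ slabs of at most $Q+1$ floors. Their outer floors hold $O(n/Q)$ beginning points in total.
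\item In the slabs of round 2, charge $Q$ to each beginning point of an outer floor and $1$ to the other beginning points. The total charge is $O(n)$, and a single offset of a slab has charge at most $3Q$. Scanning by offset, cut each slab vertically, at generic points, into parts of charge $O(Q^2)$. This gives $O(n/Q^2)$ parts.
\end{enumerate}
A \emph{box} is a narrow slab or one of these parts. Its \emph{rows} are its portions of floors. Lifted to the real line, they are the intervals $[y+k\alpha,y'+k\alpha]$ for some fixed $y<y'$ and a range of values of $k$.

\subsection{Tiles and tubes}

Let $V$ consist of the beginning points, the ends of all floors, and the ends of all inner rows. Lift $V$ periodically to the line, and let $v^-$ be the last lifted point strictly before a real number $v$. We define a digraph $\G$ on the lifted points. Each beginning point $v$ receives the three edges
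\[
(v-\alpha)^-\to v,\qquad v^-\to v,\qquad(v+\alpha)^-\to v,
\]
of weights $d+\ell$, $d+d_s$, and $d-\ell$, respectively. Any other point $v$ receives only the edge $v^-\to v$, of weight $0$. A \emph{solution} is a potential of $\G$ with $x(v+1)=x(v)+c$.

The restrictions of the solutions to the beginning points are exactly the potentials of $\Syn$. Indeed, every edge of $\Syn$ lifts to a path of $\G$ made of edges of weight $0$ and one further edge. Conversely, given a potential of $\Syn$, assign to each new point the value of the preceding beginning point. Each edge of $\G$ entering a beginning point then asks for a separation between two extremes that holds by (F1).

The \emph{rectangle} of a box is the following digraph. Row $k$ has a vertex for each lifted point $v\in(y+k\alpha,y'+k\alpha]$, drawn at $(v-y-k\alpha,k)$. It also has a \emph{first} vertex, drawn at $(0,k)$, for the last lifted point not exceeding $y+k\alpha$. Each vertex other than the first receives its edges of $\G$, which come from rows $k-1$, $k$, and $k+1$, as far as these rows belong to the box.

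All the edges go strictly from left to right. An edge between two rows joins the last vertices of those rows that are not to the right of its head. Hence the straight-line drawing has no crossings. We \emph{label} the vertex of row $k$ for the point $v$ with $x(v)-k\ell$. In terms of labels, the edges between rows weigh $d$, and those along rows weigh $d+d_s$ or $0$. These are the weights of the rectangle, and they do not involve $c$ or $\ell$. The \emph{ports} of a rectangle are the vertices of its outer rows and the first and last vertices of its inner rows. They all lie on its boundary.

The rectangles of round 3 are called \emph{tiles}. The rectangle of a narrow slab has too many ports, but its two sides are adjacent on the circle. Let $\epsilon$ be the sign of $q\alpha-p$, and put
\[
\mu=\epsilon(q\ell-pc).
\]
The left end of row $k+\epsilon q$ equals the right end of row $k$ plus the integer $\epsilon p$. So, in a solution, the label of the former is the label of the latter minus $\mu$. Whenever both rows are inner, we add a \emph{seam edge} of weight $-\mu$ from the last vertex of row $k$ to the first vertex of row $k+\epsilon q$, and these two vertices stop being ports. The result is a \emph{tube}. Tiles and tubes are the \emph{pieces}.

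\begin{observation}\label{obs:size}
There are $O(n/Q^2)$ tiles, each with $O(Q^2)$ vertices, and $O(n/Q^3)$ tubes, each with $O(Q^4)$ vertices. Every piece has $O(Q)$ ports. The pieces have total size $O(n)$, and they are built in $O(n)$ time by radix sorting points and offsets.
\end{observation}

If a port $a$ lies in row $k$ and stands for the point $\bar a+m$, where $\bar a\in[0,1)$ and $m\in\mathbb Z$, then its label is $x(\bar a)+\sigma(a)$, with $\sigma(a)=mc-k\ell$. Suppose no tube has a positive cycle. The \emph{port graph} $\K$ has the points $\bar a$ as vertices. For any two ports $a,b$ of a piece in which $D(a,b)$ is finite, it has an edge $\bar a\to\bar b$ of weight $D(a,b)+\sigma(a)-\sigma(b)$.

\begin{lemma}\label{lem:ports}
A pair $(c,\ell)$ belongs to $F$ if and only if no tube has a positive cycle and $\K$ has a potential $x$. In that case, $x$ extends to a solution by giving each vertex $v$ that is not a port the label
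\begin{equation}\label{eq:extend}
\max\{x(\bar a)+\sigma(a)+D(a,v)\mid a\text{ is a port of the piece of }v\}.
\end{equation}
\end{lemma}

\begin{proof}
A solution induces a potential on each piece, which proves necessity. Conversely, \eqref{eq:extend} is finite, since walking backwards along rows and seam edges leads to a port. The labels satisfy the edges that enter ports because $x$ is a potential and no cycle of a piece is positive. They satisfy the other edges by \eqref{eq:extend}.

The interiors of the inner rows are disjoint from each other and from the outer floors. So the point of a vertex that is not a port has no other representative in any piece, except that the two ends of a seam edge represent the same point. Their labels differ by exactly $\mu$, as the head has no other entering edge. Thus the labels define a function with $x(v+1)=x(v)+c$. Finally, every edge of $\G$ has an integer translate in some rectangle, because the floors below the extra ones cover the circle and any two consecutive floors share a slab.
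\end{proof}

\section{Distances inside the pieces}
\label{sec:local}

We will spend $(\log\log n)^{O(1)}$ steps per vertex inside the pieces. These steps handle few bits and access memory sequentially, so many of them can be performed at once.

\subsection{Quick procedures}

Consider a procedure on $m\le\log^{O(1)}n$ records of $O(\log\log n)$ bits. Call it \emph{quick} if a multitape Turing machine performs it in $m(\log\log n)^{O(1)}$ steps. A RAM simulates $\Theta(\log n)$ steps of such a machine in constant time~\cite{HPV}. To do so, it packs the tapes into blocks of $\varepsilon\log n$ cells, and it looks up the blocks around the heads in a precomputed table of size $O(\sqrt n)$. Hence, once the pieces have been packed, which takes $O(n)$ time, running a quick procedure on all of them costs
\begin{equation}\label{eq:quick}
n(\log\log n)^{O(1)}/\log n
\end{equation}
time, plus $O(1)$ time for each output record that we unpack.

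Merge sort is quick. So is a \emph{sweep} of a topologically sorted digraph of bounded in-degree, in which each node computes a record from those of its predecessors by a few arithmetic operations. This is time-forward processing~\cite{Ch}. Each node sends its record along its outgoing edges. To process a range of nodes, we split the pending messages between its two halves, process the first half, hand over the new messages, and process the second half. Each message is scanned $O(\log m)$ times.

The weights must also be made short. Let $R=O(Q^4)$ bound the number of vertices of a piece. We only examine walks with at most $R^2$ edges. The weight of a walk is $\lambda\cdot\omega$, where $\omega=(d,d_s,\mu)$ and $\lambda$ is an integer vector, and we always store it as $\lambda$. Let $\Lambda=\{\lambda\in\mathbb Z^3\mid\|\lambda\|_\infty\le2R^3\}$. By Cramer's rule, there is an integer vector $\omega'$ with entries of size $R^{O(1)}$ such that $\lambda\cdot\omega$ and $\lambda\cdot\omega'$ have the same sign for all $\lambda\in\Lambda$. Exhaustive search finds $\omega'$ in polylogarithmic time, and the machine uses it for its comparisons.

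For fixed $d,d_s$, a value of $\mu$ is \emph{critical} if $\lambda\cdot\omega=0$ for some $\lambda\in\Lambda$ with $\lambda_3\ne0$, and \emph{regular} otherwise. The critical values divide the line into $\log^{O(1)}n$ closed intervals, called \emph{cells}. At a regular value, two examined walks of equal weight use the same number of seam edges. Suppose a tube has no positive cycle at a regular value. Then it has none in the whole cell of that value, and its longest paths remain longest throughout the cell.

\subsection{Monotone networks}

A \emph{network} is a topologically sorted weighted acyclic digraph with four kinds of nodes. The \emph{inputs}, which are linearly ordered, and a dummy node $\bot$ have no entering edges. Each \emph{gate} has a \emph{lower} and an \emph{upper} entering edge. Each \emph{output} has one entering edge and no outgoing edges. For a gate, form the two-column matrix whose row $a$ holds the maximum weights of the paths from input $a$ that end with the lower and with the upper edge. The network is \emph{monotone} if all these matrices are supermodular. Any other node with a single entering edge counts as a gate whose second edge comes from $\bot$.

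By Observation~\ref{obs:cross}(ii), monotone networks can be \emph{chained}. That is, if the distances from the inputs to some ordered outputs of one of them form a supermodular matrix, then feeding these outputs in order to the inputs of another gives a monotone network.

\begin{lemma}\label{lem:rectangle}
A rectangle can be turned into a monotone network of proportional size with the same distances. Its inputs are, in this order, the bottom row from right to left, the first vertices of the inner rows from bottom to top, and the top row from left to right. Outputs may be attached to any vertices.
\end{lemma}

\begin{proof}
Attach an input node, by an edge of weight $0$, to each listed vertex. Order the predecessors of each vertex $v$ by rows. The input node of $v$ goes first if $v$ is in the bottom row, and last if $v$ is in the top row.

We claim that $D(a,u)+D(a',u')\ge D(a,u')+D(a',u)$ for inputs $a<a'$ and predecessors $u<u'$ of $v$. If $u$ or $u'$ is the input node of $v$, the right side is $-\infty$, since paths go from left to right. Otherwise, cut the drawing along a vertical line just left of $v$, and prolong two paths from $a$ to $u'$ and from $a'$ to $u$ horizontally to this line. Their ends alternate on the boundary of the left part. So the paths share a vertex, and we exchange their tails.

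Now replace $v$ by gates that take the maximum over its predecessors one at a time, in order. The claim still holds when $u$ is replaced by a weighted maximum of predecessors earlier than $u'$: apply it to the one that attains the maximum for $a'$.
\end{proof}

The next lemma adapts to networks the divide and conquer with contractions that Das et al.~\cite{Das} use for multiple-source shortest paths.

\begin{lemma}\label{lem:split}
Suppose the inputs of a monotone network are partitioned into intervals, and each output is assigned to one interval. A quick procedure builds, for each interval, a monotone network on its inputs and outputs that preserves the distances between them. Each original gate appears in at most one of these networks.
\end{lemma}

\begin{proof}
By halving the list of intervals recursively, it suffices to treat two intervals $J_1<J_2$. Rank the inputs so that, within each interval, those nearer to the other interval are preferred. One sweep finds for each gate $g$ the most preferred input $i$ that reaches it, the value $D(i,g)$, and an entering edge that attains this value. Gates that no input reaches are replaced by $\bot$.

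Suppose the lower edge is the one found. Then it attains $D(a,g)$ for every $a\in J_1$. For $a<i$ this follows from supermodularity, as $D(i,g)$ is finite. If $a>i$, then $a$ is preferred to $i$, so $a$ does not reach $g$. Symmetrically, if the upper edge is found, it attains $D(a,g)$ for every $a\in J_2$.

In the network for $J_1$, keep the gates of the second kind and replace the inputs of $J_2$ by $\bot$. Each gate of the first kind retains only its lower edge. It therefore equals a kept node plus a constant, and another sweep finds both. Redirect the edges that leave it to that node, adding the constant to their weights. The rows $a\in J_1$ of the matrices of the kept gates do not change, so the network is monotone. The network for $J_2$ is symmetric and keeps the gates of the first kind.
\end{proof}

In particular, any list of distances from inputs of a monotone network is computed by a procedure that is quick in the total size of the network and the list. Just create one output for each request, split into single inputs, and sweep. By Lemma~\ref{lem:rectangle}, this gives the distances between the ports of all tiles in $O(n)$ time. (The ports that are not inputs have no outgoing edges.)

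\subsection{Walks in a tube}

A longest walk may wind around a tube many times. Number the seam edges $1,\ldots,r$ from bottom to top. The ports fall into two groups, \emph{low} and \emph{high}, so that the boundary of the rectangle carries, in cyclic order, the low ports, the heads of $1,\ldots,r$, the high ports, and the tails of $r,\ldots,1$. We regard low ports as smaller, and high ports as larger, than all seam edges.

For ports or seam edges $i,j$, let $w(i,j)$ be the distance in the rectangle from $i$ (or its head) to $j$ (or its tail), minus $\mu$ if $j$ is a seam edge. By Observation~\ref{obs:cross}(i),
\begin{equation}\label{eq:swap}
w(i,j)+w(i',j')\ge w(i,j')+w(i',j)\qquad(i\le i',\ j\le j'),
\end{equation}
provided that at most one of $i,i',j,j'$ is a low port and at most one is a high port.

We describe a walk by its \emph{route}, the sequence formed by its origin, the seam edges it traverses, and its end. The weight of a route is the sum of $w$ over consecutive terms. Let $i,j,k$ be consecutive terms, where $j$ and at least one of $i,k$ are seam edges. If $j\ge i,k$ or $j\le i,k$, then \eqref{eq:swap} gives
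\begin{equation}\label{eq:peak}
w(i,j)+w(j,k)\le w(i,k)+w(j,j).
\end{equation}
By repeatedly deleting the largest term of a closed route, we see that the tube has a positive cycle if and only if $w(j,j)>0$ for some $j$. When it has none, the deletions allowed by \eqref{eq:peak} never decrease the weight. An optimal route can then be chosen so that:
\begin{enumerate}[(a)]
\item between two low ports, or two high ports, it has at most one seam edge;
\item from a low to a high port it is strictly increasing, and from a high to a low port it is strictly decreasing;
\item from a port to a seam edge, its seam edges form a strictly monotone sequence.
\end{enumerate}

Given initial values $y(i)$ on the seam edges, the following quick procedure, called \emph{climbing}, computes for each $j$ the maximum of $y(i)$ plus the weight of an increasing route from $i$ to $j$. It receives a network for $w$ restricted to $J\times J$, where $J$ is an interval of seam edges. It obtains networks for the two halves of $J$ by Lemma~\ref{lem:split}, recurses on the lower half, sweeps its own network to update the upper half from the lower one, and recurses on the upper half. Each level of the recursion has linear total size. Recording predecessors lets us recover a best route by one backward scan. Decreasing routes are handled symmetrically.

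We cannot afford to climb once for each port. Instead, we show that one optimal route confines all the others. The proof uses the exchange of path tails that is familiar for graphs with the Monge property~\cite{AST}.

\begin{lemma}\label{lem:band}
Let $\mu$ be regular, and suppose the tube has no positive cycle. Let $X=(x_0,\ldots,x_{k+1})$ and $P=(p_0,\ldots,p_{m+1})$ be increasing routes of finite weight from low to high ports, each optimal between its own ends. Then $|k-m|\le2$, and $p_{t-2}<x_t<p_{t+2}$ for $1\le t\le k$, where a bound is omitted if its index is not in $\{1,\ldots,m\}$.
\end{lemma}

\begin{proof}
We prove that $x_t<p_{t+2}$ for $1\le t\le\min\{k+1,m-2\}$. As $x_{k+1}$ is a high port, this also gives $m\le k+2$. The rest follows by interchanging $X$ and $P$.

Suppose $x_t\ge p_{t+2}$. Let $u\ge0$ be least with $x_{u+1}\ge p_{u+2}$, and let $v\ge0$ be least with $x_{v+1}\ge p_{v+3}$. Then $u\le v<t$, $x_u<p_{u+1}$, and $x_v<p_{v+2}$. By \eqref{eq:swap}, the total weight does not decrease when $X$ and $P$ are replaced by
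\[
(x_0,\ldots,x_u,p_{u+2},\ldots,p_{m+1})\quad\text{and}\quad(p_0,\ldots,p_{u+1},x_{u+1},\ldots,x_{k+1}).
\]
In the second route, the term before $x_{v+1}$ is $x_v$ or $p_{u+1}$, and so it is smaller than $p_{v+2}$. Another use of \eqref{eq:swap} yields
\begin{align*}
X'&=(x_0,\ldots,x_u,p_{u+2},\ldots,p_{v+2},x_{v+1},\ldots,x_{k+1}),\\
P'&=(p_0,\ldots,p_{u+1},x_{u+1},\ldots,x_v,p_{v+3},\ldots,p_{m+1}).
\end{align*}
These routes have the ends of $X$ and $P$ and no smaller total weight, so $P'$ weighs the same as $P$. But $P'$ has $m-1$ seam edges, which contradicts the regularity of $\mu$.
\end{proof}

\begin{lemma}\label{lem:tube}
Once the tubes are packed, $O(n/\sqrt{\log n})$ time suffices, for any regular $\mu$, to detect a positive cycle in some tube or to compute the distances between the ports of every tube. The distances are obtained as affine functions of $\mu$ that are valid on its whole cell.
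\end{lemma}

\begin{proof}
There are $O(n/Q)$ distances to report. So, by \eqref{eq:quick}, it is enough to give a procedure that is quick in the size of a tube plus its number of pairs of ports.

Lemmas \ref{lem:rectangle} and~\ref{lem:split} give the values $w(j,j)$, which detect positive cycles, and the weights of the routes without seam edges. The distances from the inputs of the rectangle to the tails of the seam edges form a supermodular matrix, by Observation~\ref{obs:cross}(i). So we can chain two copies of its network to handle the routes with one seam edge. By (a), (b), and symmetry, only increasing routes from low to high ports remain.

Give value $0$ to all low ports, sweep the rectangle, climb, and sweep again. If no high port is reached, we are done. Otherwise, we obtain an increasing route $P=(p_0,\ldots,p_{m+1})$ that is optimal between its ends. For $1\le t\le m+2$, let $J_t$ be the interval of seam edges that Lemma~\ref{lem:band} allows for $x_t$. Intervals whose indices are congruent modulo $4$ are disjoint. Hence four applications of Lemma~\ref{lem:split} give monotone networks $\N_t$ for $w$ on $J_t\times J_{t+1}$, whose total size is linear in that of the tube.

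Chain a network from the low ports to $J_1$ with $\N_1,\ldots,\N_{m+1}$. For each $k\ge1$ with $|k-m|\le2$, attach to the layer $J_k$ a network from $J_k$ to the high ports. The result is monotone and has linear size. Its paths represent walks of the tube, and by Lemma~\ref{lem:band} it realizes the weight of every optimal increasing route that uses a seam edge. A last application of Lemma~\ref{lem:split} gives the required distances.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose $c,\ell$ and a potential of $\K$ are given by numbers of $O(\log n)$ bits. Then all the labels \eqref{eq:extend} can be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
A tile is acyclic, so one pass on the RAM suffices. In a tube, by (c), we sweep the rectangle from the ports, climb upwards and downwards from the resulting values, keep the better result, and sweep again. This selects a port and a walk for each vertex. To make it quick, we must shorten the labels $y(a)$ of the ports.

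For ports $a\ne b$, let $\lambda_{ab}$ maximize $\lambda\cdot\omega$ among the integer vectors with $\|\lambda\|_\infty\le2R^2$ and $\lambda\cdot\omega<y(b)-y(a)$, if there are any. It is found by binary search in one sorted list shared by all the tubes. Around any cycle of ports the values $\lambda_{ab}\cdot\omega$ have negative sum, so the values $\lambda_{ab}\cdot\omega'$ have sum at most $-1$. Therefore the system
\[
y'(b)\ge y'(a)+R\,\lambda_{ab}\cdot\omega'+1
\]
has no positive cycle. Bellman--Ford solves it with integers of size $R^{O(1)}$ in $O(Q^3)$ time, which is $O(n)$ over all tubes.

If one choice of port and walk is strictly worse than another under $y$ and $\omega$, then it is strictly worse under $y'$ and $R\omega'$. So the quick procedure, run with $y'$ and $R\omega'$, selects choices that are truly optimal. We unpack them and evaluate each in constant time.
\end{proof}

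\section{Potentials in a union of supermodular matrices}
\label{sec:monge}

A \emph{block} is a supermodular matrix whose rows and columns are labeled with vertices, and that has a finite entry in each row and column. Each finite entry is an edge from the vertex of its row to the vertex of its column.

Fakcharoenphol and Rao~\cite{FR} introduced the use of such blocks for the distances between boundary vertices of planar pieces. They run Dijkstra's algorithm in time nearly linear in the number of rows and columns. For negative cycle detection in that setting, Karczmarz~\cite{Ka} obtained the exponent $3/2$ and proposed nearly linear time as a goal. We reach it by observing that each scaling phase only needs the reduced costs up to a constant factor. Scaling and sparse approximations of boundary distances were combined earlier, for nonnegative costs, by Klein and Subramanian~\cite{KS}.

\begin{theorem}\label{thm:monge}
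Let a digraph be a union of blocks with $m$ rows and columns in total, whose finite entries are $L$-bit integers. With $m(L+\log m)^{O(1)}$ time and entry evaluations, we can find either a positive cycle or an integer potential of $O(L+\log m)$ bits.
\end{theorem}

\begin{proof}
Let $\gamma$ be the negative of the weight. After $i$ phases we hold integers $\pi(a)$ such that every edge $a\to b$ satisfies
\[
\rho(a,b):=6^i\gamma(a,b)+\pi(a)-\pi(b)\ge-\Delta,\qquad\text{where }\Delta=5^i2^L.
\]
Initially $\pi=0$. To perform a phase, consider in each block the matrix $M=\rho+\Delta$. Its entries lie in $\mathbb N\cup\{\infty\}$, and
\begin{equation}\label{eq:monge}
M(a,b)+M(a',b')\le M(a,b')+M(a',b)\qquad(a<a',\ b<b').
\end{equation}
By \eqref{eq:monge}, the position of the leftmost minimum of a row is nondecreasing. Hence divide and conquer finds the minima of all rows, and likewise of all columns, with $O(m\log m)$ evaluations.

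Let $t$ range over $0,1,2,4,\ldots$, up to a bound on the finite entries. A row or column is \emph{live} if its minimum is at most $t$. For any row $a$ and any columns $b_1<b_2<b_3$ with $b_2$ live,
\begin{equation}\label{eq:valley}
M(a,b_2)\le\max\{M(a,b_1),M(a,b_3)\}+t.
\end{equation}
Indeed, take $a'$ with $M(a',b_2)\le t$. The case $a'=a$ is clear. If $a'>a$, apply \eqref{eq:monge} to $b_2,b_3$ and drop the nonnegative term $M(a',b_3)$. If $a'<a$, apply it to $b_1,b_2$ and drop $M(a',b_1)$.

Let $a$ be a live row, with its minimum in column $b_0$. By bisection among the live columns, find a live $b\ge b_0$ with $M(a,b)\le2t$ such that the next live column, if any, has an entry above $2t$ in row $a$. Do the same to the left of $b_0$. This delimits an interval of live columns. By \eqref{eq:valley}, it contains every column with $M(a,\cdot)\le t$, and $M(a,\cdot)\le3t$ throughout it.

For each block and each $t$, build a balanced binary tree on the live columns. Its edges have cost $0$ and point towards the leaves, and each leaf points, at cost $0$, to the vertex of its column. Join the vertex of each live row, at cost $3t-\Delta$, to the $O(\log m)$ subtrees that partition its interval. In this sparse digraph, each passage from $a$ to $b$ through a tree corresponds to an edge $a\to b$ and costs at least $\rho(a,b)$. Conversely, taking the least $t\ge M(a,b)$, each edge has a passage of cost at most
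\[
6M(a,b)-\Delta=6\rho(a,b)+5\Delta.
\]

Apply (F4) to the sparse digraph, with a new source joined to every node at cost $0$. A negative cycle yields a cycle of positive weight in the original digraph. Otherwise, the distances $\varphi$ satisfy $6\rho(a,b)+\varphi(a)-\varphi(b)\ge-5\Delta$ on every edge. Replacing $\pi$ by $6\pi+\varphi$ completes the phase. Note that $|\varphi|\le m\Delta$.

After $i=O(L+\log m)$ phases we have $\Delta/6^i<1/m$, and all numbers have had $O(L+\log m)$ bits. Then $\bar\pi=\pi/6^i$ satisfies $\gamma(a,b)+\bar\pi(a)-\bar\pi(b)>-1/m$. There are at most $m$ vertices, so we can add a constant to $\bar\pi$ that puts all its fractional parts in $[0,1-1/m]$. The integer $\gamma(a,b)+\lfloor\bar\pi(a)\rfloor-\lfloor\bar\pi(b)\rfloor$ then exceeds $-1$. Hence $-\lfloor\bar\pi\rfloor$ is a potential.
\end{proof}

\section{Searching the feasible region}
\label{sec:region}

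We first write $\K$ as a union of blocks. List the ports of a tile along its boundary and halve the list recursively. By Observation~\ref{obs:cross}(i), the distances from either half to the other, with the columns in reverse order, form a supermodular matrix. Adding $\sigma(a)-\sigma(b)$ preserves this property. The rows and columns without finite entries do not depend on $(c,\ell)$, and we remove them once, in $O(n)$ total time. Each edge that comes from a tube is a block by itself. By Observation~\ref{obs:size}, the blocks have $O((n/Q)\log Q)$ rows and columns.

Suppose the distances in the pieces are known, and $(c,\ell)$ is a rational point of $L\ge\log n$ bits. After clearing denominators, Theorem~\ref{thm:monge} processes $\K$ in time
\begin{equation}\label{eq:query}
nL^{O(1)}/Q,
\end{equation}
where the exponent does not depend on $C$. Every cycle of $\K$ gives a linear inequality in $(c,\ell)$ of $O(\log n)$ bits. So a run of (F6) on these inequalities asks $\log^{O(1)}n$ queries of $\log^{O(1)}n$ bits, again with exponents independent of $C$. We fix $C$ so that such a run, with its queries answered in time \eqref{eq:query}, takes $O(n/\log n)$ time.

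\begin{lemma}\label{lem:test}
Given $(c,\ell)$ with $O(\log n)$ bits, we can decide in $O(n)$ time whether $(c,\ell)\in F$ and, if so, find a potential of $\Syn$ with $O(\log n)$-bit values.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tube} to $\mu$ if it is regular, and otherwise to a regular value in the cell that starts at $\mu$. The weights of the cycles of a tube decrease with $\mu$, so a positive cycle found in this way shows that $(c,\ell)\notin F$. If there is none, we know $\K$. Apply Theorem~\ref{thm:monge} and Lemmas \ref{lem:ports} and~\ref{lem:extend}.
\end{proof}

\begin{theorem}\label{thm:optimize}
Let $Z$ be a segment or a rectangle in the $(c,\ell)$-plane, and let $f$ be a linear function, both given by $O(\log n)$ bits. If $f$ has a unique minimizer $z^*$ on $F\cap Z$, then $z^*$ can be found in $O(n)$ time.
\end{theorem}

\begin{proof}
We locate $\mu^*=\mu(z^*)$ by a binary search on the cells. To probe a cell $Y$, apply Lemma~\ref{lem:tube} at an interior point of $Y$. If a tube has a positive cycle, then this cycle is positive for all $\mu<\max Y$, and so $\mu^*\ge\max Y$.

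Otherwise, use the affine functions given by the lemma as distances for all values of $\mu$. Let $F_Y$ be the set of those $(c,\ell)$ for which the resulting port graph has no positive cycle. Its edges come from actual walks, so $F\subseteq F_Y$. By Lemma~\ref{lem:ports}, the two sets coincide on the strip $\mu\in Y$. Find a minimizer $z$ of $f$ on $F_Y\cap Z$ by (F6), using Theorem~\ref{thm:monge} for separation.

If $\mu(z)\in Y$, then $z=z^*$. If $\mu(z)>\max Y$, then $\mu^*\ge\max Y$. For otherwise the segment from $z^*$ to $z$ would meet the line $\mu=\max Y$ at a point of $F\cap Z$ that is different from $z^*$ and no worse. Symmetrically, if $\mu(z)<\min Y$, then $\mu^*\le\min Y$.

After $O(\log\log n)$ probes we have found $z^*$, or we know that $\mu^*$ is the common end of two adjacent cells. In the latter case, let $Y$ be the right one, and minimize $f$ on $F_Y\cap Z\cap\{\mu=\mu^*\}$. The pieces and the distances in the tiles are computed only once, in $O(n)$ time, and each probe costs $O(n/\sqrt{\log n})$ time.
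\end{proof}

The point $z^*$ is a vertex of $F\cap Z$. It therefore has $O(\log n)$ bits, and Lemma~\ref{lem:test} applies to it.

\section{The representation problems}
\label{sec:problems}

We now prove Theorem~\ref{thm:main}. Multiply the model of (F2) by $\lceil d+d_s\rceil+1$, and let $z_0=(c_0,\ell_0)$ be its circumference and length. This model satisfies all the separations strictly, so every cycle of $\Syn$ is negative at $z_0$.

\subsection{Bounded models}

To solve \uRep, apply Lemma~\ref{lem:test}. Suppose it returns a potential $x$. Give each edge $u\to v$ of weight $w$ the cost $x(v)-x(u)-w$. If $x(A_0)$ is chosen small enough, these costs are nonnegative on all the edges of $\B$ that do not enter $A_0$. The graphs that become toroidal after deleting at most one vertex form a proper minor-closed class. So (F1) and (F5) give the longest paths from $A_0$ in $O(n)$ time. Each path involves only one bound, and hence its weight has $O(\log n)$ bits. Finally, we check the edges that enter $A_0$. Either one of them closes a positive cycle, or we have a solution by (F1).

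Suppose instead that $(c,\ell)\notin F$. By Theorem~\ref{thm:optimize}, find the first point $z^*$ of $F$ on the segment from $(c,\ell)$ to $z_0$, and compute a potential there. Some cycle of $\Syn$ weighs $0$ at $z^*$, so the edges on which the potential is tight contain a cycle. Any such cycle weighs $0$ at $z^*$ and is negative at $z_0$. It is therefore positive at $(c,\ell)$, and we output it as the certificate.

\IntBoundRep is \uRep with $d=1$, since the longest path weights are then integers. For \BoundRep, let $B$ be the largest denominator in the input. A cycle of $\B$ weighs $w_0+kd$, where $0\le k\le n$ and $w_0$ is an integer combination of $c,\ell,d_s$ and at most two bounds. If this weight is nonpositive for some $d>0$, then either $w_0=k=0$ or $w_0\le-B^{-5}$. So it suffices to solve \uRep with $d=1/(nB^5)$.

\subsection{Minimal models}

By (F3), the least point $(c^*,\ell^*)$ of $F$ is the unique minimizer of $c+\ell$ on $F\cap([0,c_0]\times[0,\ell_0])$. Theorem~\ref{thm:optimize} finds it, and \uRep with zero bounds builds the model. This solves \MinUCA.

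For \MinUIG, no arc of $\M$ crosses $0$, so $c$ never appears with a positive sign in a weight. Solve \uRep with zero bounds, length $\ell^*$, and $c=(n+1)(\ell^*+d+d_s)$. Every path or cycle with an edge that involves $c$ is then negative. Hence the instance is solvable, and its longest path weights give the pointwise least UIG model of length $\ell^*$. By (F3), this is the minimal model.

\subsection{Powers of paths and cycles}

Take $d=d_s=1$. The models correspond to the circulations of $\Gamma$ that are at least $2$ on the segments between two beginning points or two ending points, and at least $1$ on the others. Moving every ending point back by $1$ turns these bijectively into the circulations that are at least $0$ on the segments from a beginning point to an ending point, and at least $2$ on the others. As the bounds are even, total unimodularity shows that $c+\ell$ is minimized at an even circulation. Thus $c^*$ is even and $\ell^*$ is odd; compare the integrality theorem of~\cite{ST}.

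All the weights of $\Syn$ are then even, and so are the beginning points of the minimal models computed above. These models are therefore submodels of a power of a cycle and of a power of a path, respectively. Every such submodel satisfies the separations for $d=d_s=1$, so, as in~\cite{S}, their minimality shows that they solve \MinC and \MinP. This completes the proof of Theorem~\ref{thm:main}.

\section{Further remarks}
\label{sec:remarks}

The experiments reported in~\cite{S} always found a model with arcs of length $2n$, for $d=1$ and $d_s=0$. No such bound holds in general. Take two families of $2k+1$ and $2k+3$ equally spaced arcs, in general position on a circle of circumference $1$, with a common length strictly between $k/(2k+1)$ and $(k+1)/(2k+3)$. In any equivalent model, summing the separations around each family gives
\[
kc\le(2k+1)(\ell-1)\qquad\text{and}\qquad(2k+3)(\ell+1)\le(k+1)c.
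\]
Eliminating $c$ yields $\ell\ge4k^2+6k+1$, while $n=4k+4$. So the quadratic upper bound of~\cite{LS} has the right order.

Our algorithm settles the asymptotic running time, but its constants are far too large for practical use, and it depends on table lookups. It would be interesting to have a simple linear time algorithm for \MinUIG in the spirit of Mitas' proposal. We also do not resolve the question from~\cite{S} of whether minimal models can be computed in logspace.

Finally, the order of the extremes is fixed throughout this article. If only the intersection graph is fixed, both the bounded problem~\cite{Kl} and the minimization problem for UCA graphs~\cite{ST} are NP-complete.

\end{document}
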